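\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\K}{\mathcal{C}}
\newcommand{\tp}{\mathrm{tp}}

\begin{document}

\title{Weak Beth Definability and Its Limits in Logics of Constant Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textbf{Abstract}. Beth's definability theorem fails in quantified S5 with constant domains and in the intuitionistic logic of constant domains. We prove that both logics nevertheless have the weak Beth property: an implicit definition can be made explicit whenever it has a solution in every model of the background theory. The same is true of the constant domain logic of every elementary subframe class, of all fifteen logics of the modal cube, of first-order G\"odel logic, and of bi-intuitionistic predicate logic. For subframe classes of classical modal frames, elementarity is also necessary. The property can fail if one gives up either closure under subframes or the constancy of domains.
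\end{quote}

\section{Introduction}

Beth's theorem says that a predicate whose interpretation is uniquely determined by a first-order theory can be defined by a formula. The theorem does not survive the passage to Kripke models with a constant domain. K.~Fine \cite{fine79} showed that it fails, together with Craig interpolation, in quantified S5 and in the weaker normal systems with constant domains. In the intuitionistic logic of constant domains, CD, interpolation was refuted in \cite{mou} and Beth's theorem in \cite{olk}. Interpolation also fails in bi-intuitionistic predicate logic \cite{ob}.

There have been two main responses to these failures. One is to enlarge the language, for example by propositional quantifiers \cite{fitting} or hybrid operators \cite{abm}. The other is to ask whether a definition exists in a given instance, which can be decided in some fragments \cite{kwz}. Neither tells us how much of Beth's theorem is true in the original language.

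There is a natural candidate. A definition in mathematics normally comes with a proof of existence as well as a proof of uniqueness. The \emph{weak Beth property}, introduced by H.~Friedman \cite{friedman}, requires explicit definitions only in this situation. Whether a logic without the Beth property has the weak one is a separate problem, and it can go either way. The $n$-variable fragments of classical logic lack even the weak property for $n\geq 3$ (see \cite{an14} and the references there). In contrast, H.~Andr\'eka and I.~N\'emeti \cite{an21} proved it for the two-variable fragment, which they reported to be the first logic known to separate the two properties. As far as we know, the problem has remained open for the logics of constant domains mentioned above.

We solve it positively for all of them. Our main theorem applies to every elementary class of modal or intuitionistic frames that is propositionally definable and closed under subframes. In particular, quantified S5 and CD separate the two Beth properties with no restriction on variables or arities.

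The outline of the proof is that of \cite{an21}: one solves the definition in a model with many automorphisms, and then carries the solution back to a given model. Models closed under permutations of individuals were used for S5 by Fine \cite{fine78}, and the subframe condition plays a role similar to the one it has in the completeness theorems of Y.~Tanaka and H.~Ono \cite{to}. What has to be supplied is a symmetric model which stays in the given class of frames and in which every inclusion of types is realized by a permutation. The latter is needed because intuitionistic types are not closed under Boolean negation.

Section \ref{S:prel} sets up a common semantics for the logics in question. Section \ref{S:pos} proves the main theorem, and Section \ref{S:neg} proves its converse for classical modal frames. Section \ref{S:further} treats (a) languages without identity, (b) bi-intuitionistic logic, (c) the real-valued semantics of G\"odel logic, and (d) two counterexamples which mark the limits of the main theorem. Section \ref{S:concl} lists some remaining questions.

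\section{Preliminaries}\label{S:prel}

Fix an integer $m\geq 0$. A \emph{vocabulary} $L$ is a countable set of predicate symbols, possibly of arity $0$. Throughout, `countable' includes `finite'. The $L$-formulas are given by
$$
A := P(\bar x)\mid x=y\mid \bot\mid A\wedge A\mid A\vee A\mid A\to A\mid \Box_iA\mid \forall xA\mid\exists xA,
$$
where $P\in L$ and $1\leq i\leq m$. We use the standard abbreviations $\neg$, $\top$, $\leftrightarrow$ and $\Diamond_i:=\neg\Box_i\neg$, and we let $\Box_0A$ stand for $A$.

A \emph{frame} is a structure $\langle W,R_0,\ldots,R_m\rangle$ with $W\neq\emptyset$, in which $R_0$ is a partial order, also written $\leq$, and $w\leq w'\mathrel{R_i}v'\leq v$ implies $w\mathrel{R_i}v$. It is \emph{classical} if $\leq$ is the identity. Classical frames give classical modal logic, while $m=0$ gives intuitionistic logic.

An \emph{$L$-model} consists of a frame, a non-empty domain $D$, and a relation $P_w\subseteq D^n$ for each $n$-ary $P\in L$ and $w\in W$, such that $P_w\subseteq P_v$ whenever $w\leq v$. Sentences with parameters from $D$ are evaluated as follows:
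\begin{align*}
w\Vdash P(\bar a)&\Leftrightarrow \bar a\in P_w;\\
w\Vdash A\to B&\Leftrightarrow(\forall v\geq w)(v\Vdash A\Rightarrow v\Vdash B);\\
w\Vdash\Box_iA&\Leftrightarrow(\forall v)(w\mathrel{R_i}v\Rightarrow v\Vdash A).
\end{align*}
Identity is true identity. The clauses for $\bot,\wedge,\vee,\forall,\exists$ are the classical ones at $w$, with quantifiers ranging over $D$. Forcing is \emph{persistent}, that is, preserved upwards along $\leq$. Hence the clause for $\Box_i$ is also correct for $i=0$. For $0\leq i\leq m$ we have:
\begin{equation}\label{E:strict}
w\nVdash\Box_i(A\to B)\Leftrightarrow(\exists u)(w\mathrel{R_i}u\ \&\ u\Vdash A\ \&\ u\nVdash B).
\end{equation}
A model \emph{of} a set of sentences is one in which they are forced at every world. A \emph{$\K$-model} is a model whose frame belongs to the class $\K$.

We also regard models as two-sorted classical structures, with $P$ read as the relation $\{(w,\bar a)\mid\bar a\in P_w\}$. For each $A$, the relation $w\Vdash A(\bar a)$ is then first-order definable. Compactness, saturation and elementary extensions will always be understood in this sense. For the classical model theory that we use, see \cite{ck}.

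A class of frames is \emph{definable} if it consists of all frames validating some set of propositional formulas. Such classes are closed under disjoint unions, generated subframes and p-morphic images, where p-morphisms are taken with respect to all of $R_0,\ldots,R_m$. A \emph{subframe class} is a definable class which is also closed under restriction to arbitrary non-empty sets of worlds. A class is \emph{elementary} if it is axiomatized by a set of first-order sentences.

Let $L\subseteq L^+$ be vocabularies, $T$ a set of $L$-sentences, and $\Sigma$ a set of $L^+$-sentences. A \emph{solution} over an $L$-model $\M$ is an expansion of $\M$ to an $L^+$-model of $\Sigma$.

\begin{definition}\label{D:wbp}
$\Sigma$ is a \emph{strong implicit definition} over $T$ in $\K$ if every $\K$-model of $T$ has exactly one solution. An $L$-formula $\delta(\bar x)$ is an \emph{explicit definition} of $P\in L^+\setminus L$ if $\forall\bar x(P(\bar x)\leftrightarrow\delta(\bar x))$ holds in all $\K$-models of $T\cup\Sigma$. The class $\K$ has the \emph{weak Beth property} (WBP) if, for all $L,L^+,T$ and every strong implicit definition $\Sigma$ over $T$ in $\K$, each $P\in L^+\setminus L$ has an explicit definition.
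\end{definition}

Replacing `exactly one' by `at most one' gives the Beth property.

\section{The case of elementary subframe classes}\label{S:pos}

This section is devoted to the following theorem.

\begin{theorem}\label{T:pos}
Every elementary subframe class has WBP.
\end{theorem}

Fix such a class $\K$, together with $L,L^+,T$ and $\Sigma$. For a world $w$ and a sequence $\bar a$ of length at most $\omega$, the \emph{type} $\tp(w,\bar a)$ is the set of $L$-formulas $A(\bar x)$ with $w\Vdash A(\bar a)$. Types consist of $L$-formulas even when we work in an $L^+$-model. We begin with a standard compactness argument.

\begin{lemma}\label{L:types}
Suppose that $P\in L^+\setminus L$ has no explicit definition. Then there are countable $\K$-models $\M_1,\M_2$ of $T\cup\Sigma$, with worlds $w_1,w_2$ and tuples $\bar a_1,\bar a_2$, such that
\begin{equation}\label{E:bad}
\tp(w_1,\bar a_1)\subseteq\tp(w_2,\bar a_2),\qquad w_1\Vdash P(\bar a_1),\qquad w_2\nVdash P(\bar a_2).
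\end{equation}
\end{lemma}
\begin{proof}
By a \emph{point} we mean a $\K$-model of $T\cup\Sigma$ with a distinguished world and a tuple of the arity of $P$. Points form an elementary class. Let $\Phi$ be the set of $L$-formulas $A(\bar x)$ such that every point forcing $A$ forces $P(\bar x)$. This set contains $\bot$ and is closed under disjunction. If every point forcing $P(\bar x)$ forced a member of $\Phi$, then by compactness a single member would serve for all such points, and it would be an explicit definition.

So some point forces $P(\bar x)$ and has a type disjoint from $\Phi$. This type is closed under conjunction, and therefore each of its finite subsets is forced at a point that does not force $P(\bar x)$. Compactness yields the second point. Both models can be taken countable by the L\"owenheim--Skolem theorem.
\end{proof}

For sequences $\bar a,\bar b$ of equal length in one model, write $(w,\bar a)\lhd_i(v,\bar b)$ if $w\Vdash\Box_iA(\bar a)$ implies $v\Vdash A(\bar b)$ for every $L$-formula $A(\bar x)$. Thus $\lhd_0$ is inclusion of types. The following conditions are close to those defining the asimulations of \cite{mou}.

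\begin{definition}\label{D:regular}
A model is \emph{regular} if, for all worlds $w,v$, all finite tuples $\bar a,\bar b$ of equal length, and all $0\leq i\leq m$:
\begin{align}
&(w,\bar a)\lhd_0(v,\bar b)\Rightarrow\forall c\,\exists e\;(w,\bar ac)\lhd_0(v,\bar be);\label{forth}\tag{forth}\\
&(w,\bar a)\lhd_0(v,\bar b)\Rightarrow\forall e\,\exists c\;(w,\bar ac)\lhd_0(v,\bar be);\label{back}\tag{back}\\
&(w,\bar a)\lhd_i(v,\bar b)\Rightarrow\exists u\,(w\mathrel{R_i}u\ \&\ \tp(u,\bar a)=\tp(v,\bar b)).\label{succ}\tag{succ}
\end{align}
\end{definition}

\begin{lemma}\label{L:regular}
\begin{enumerate}
\item Every $\omega_1$-saturated model is regular, and it also satisfies \eqref{succ} for sequences of length $\omega$.
\item Every countable model has a countable regular elementary extension.
\end{enumerate}
\end{lemma}
\begin{proof}
(Part 1). In each case we must realize a set of first-order conditions with countably many parameters, so it is enough to check finite satisfiability.

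For \eqref{forth}, let $A(\bar x,y)$ be a finite conjunction of members of $\tp(w,\bar ac)$. Then $w\Vdash\exists yA(\bar a,y)$, and hence $v\Vdash\exists yA(\bar b,y)$.

For \eqref{back}, let $B(\bar x,y)$ be a finite disjunction of formulas outside $\tp(v,\bar be)$. Then $v\nVdash\forall yB(\bar b,y)$, and hence $w\nVdash\forall yB(\bar a,y)$. So $w\nVdash B(\bar a,c)$ for some $c$.

For \eqref{succ}, let $A$ be a finite conjunction of members of $\tp(v,\bar b)$ and $B$ a finite disjunction of formulas outside it. Then $v\nVdash(A\to B)(\bar b)$, so $w\nVdash\Box_i(A\to B)(\bar a)$. By \eqref{E:strict}, some $R_i$-successor of $w$ forces $A(\bar a)$ but not $B(\bar a)$.

(Part 2). Take an $\omega_1$-saturated elementary extension and expand it by the relations $\lhd_i$, one for each $i$ and each finite length. Equality of types is $\lhd_0$ in both directions, so the conditions of Definition \ref{D:regular} become first-order sentences. Choose a countable elementary substructure of the expansion which contains the original model. Forcing is the same in the substructure as in the whole. Hence the added relations keep their intended meaning, and the substructure is regular.
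\end{proof}

For the next four lemmas, let $\M$ be a countable regular $\K$-model for $L$, with worlds $W$ and domain $D$. The \emph{diagram} $d(w)$ of $w\in W$ is the set of $L$-sentences with parameters in $D$ that are forced at $w$. The group $G$ of all permutations of $D$ acts on such sentences by replacing parameters, and hence on sets of them. We define an $L$-model $\N$ as follows:
\begin{itemize}
\item The worlds are the sets $g\,d(w)$, where $g\in G$ and $w\in W$.
\item $s\mathrel{R_i}t$ iff $\{A\mid\Box_iA\in s\}\subseteq t$. In particular, $\leq$ is inclusion.
\item The domain is $D$, and $P_s=\{\bar a\mid P(\bar a)\in s\}$.
\end{itemize}
The conditions on frames and models are immediate. Each $g\in G$, acting on worlds and individuals together, is an automorphism of $\N$. Also, $w\mathrel{R_i}u$ implies $g\,d(w)\mathrel{R_i}g\,d(u)$.

\begin{lemma}\label{L:truth}
For every world $s$ of $\N$ and every $L$-sentence $A$ with parameters in $D$, we have $\N,s\Vdash A$ iff $A\in s$.
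\end{lemma}
\begin{proof}
We use induction on $A$. Let $s=g\,d(w)$. The cases of atoms, $\bot$, $\wedge$ and $\vee$ are clear, and those of identity and the quantifiers hold because $g$ is a bijection.

Suppose that $B\to C\in s\subseteq t$ and $B\in t$. Then $C\in t$, since diagrams and their images under $G$ are closed under modus ponens. If $B\to C\notin s$, then some $u\geq w$ forces $g^{-1}B$ but not $g^{-1}C$. So $g\,d(u)$ extends $s$ and contains $B$ but not $C$.

If $\Box_iB\in s$, then $B$ belongs to all $R_i$-successors of $s$. Otherwise, some $R_i$-successor $u$ of $w$ does not force $g^{-1}B$, and $g\,d(u)$ is an $R_i$-successor of $s$ omitting $B$. In each case the induction hypothesis completes the argument.
\end{proof}

\begin{lemma}\label{L:frame}
The frame of $\N$ belongs to $\K$.
\end{lemma}
\begin{proof}
Let $\M^*$ be an $\omega_1$-saturated elementary extension of $\M$. Its frame is in $\K$, since $\K$ is elementary. For a world $u$ of $\M^*$, let $d^*(u)$ be the set of $L$-sentences forced at $u$ whose parameters lie in the \emph{original} domain $D$. Then $d^*$ extends $d$. Let $U$ be the set of those $u$ for which $d^*(u)$ is a world of $\N$. We have $W\subseteq U$, and the subframe on $U$ is in $\K$.

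We claim that $d^*$ is a p-morphism from this subframe to the frame of $\N$. It clearly preserves each $R_i$. Suppose that $u\in U$ and $d^*(u)\mathrel{R_i}t$, where $t=g\,d(v)$. Let $\bar a$ enumerate $D$. Then
$$
t=\{A(\bar a)\mid \M^*,v\Vdash A(g^{-1}\bar a)\},
$$
so $(u,\bar a)\lhd_i(v,g^{-1}\bar a)$ in $\M^*$. By Lemma \ref{L:regular}.1, there is a $u'$ with $u\mathrel{R_i}u'$ and $d^*(u')=t$. This equality puts $u'$ in $U$, which proves the claim.

Consequently $g\circ d^*$ is a p-morphism for each $g\in G$, and the images of these maps cover $\N$. So the frame of $\N$ is a p-morphic image of a disjoint union of copies of $U$.
\end{proof}

Call an $L^+$-expansion $\N^+$ of $\N$ \emph{invariant} if every $g\in G$ is an automorphism of $\N^+$.

\begin{lemma}\label{L:monotone}
Let $\N^+$ be invariant, and let $\tp(s,\bar a)\subseteq\tp(t,\bar b)$ for worlds $s,t$ of $\N$ and finite tuples $\bar a,\bar b$. Then, for every $L^+$-formula $A(\bar x)$,
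$$
\N^+,s\Vdash A(\bar a)\Rightarrow\N^+,t\Vdash A(\bar b).
$$
\end{lemma}
\begin{proof}
By invariance we may move the two pairs separately by elements of $G$. We may therefore assume that $s=d(w)$ and $t=d(v)$. By Lemma \ref{L:truth}, $(w,\bar a)\lhd_0(v,\bar b)$ in $\M$.

Using \eqref{forth} and \eqref{back} in turn, extend $\bar a$ and $\bar b$ to sequences $(a_j)_{j<\omega}$ and $(b_j)_{j<\omega}$, each listing all of $D$, while keeping the inclusion of types at every finite stage. Both $x_j=x_k$ and $\neg\,x_j=x_k$ are $L$-formulas, so $a_j=a_k$ iff $b_j=b_k$. Thus $g\colon a_j\mapsto b_j$ is a permutation of $D$, and it satisfies $g\bar a=\bar b$ and $gs\subseteq t$.

If $s\Vdash A(\bar a)$, then $gs\Vdash A(\bar b)$ by invariance, and so $t\Vdash A(\bar b)$ by persistence.
\end{proof}

\begin{lemma}\label{L:transfer}
If $\N^+$ is invariant, then $\M$ has an $L^+$-expansion $\M'$ such that, for all $w\in W$, all finite tuples $\bar a$, and all $L^+$-formulas $A(\bar x)$,
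\begin{equation}\label{E:transfer}
\M',w\Vdash A(\bar a)\Leftrightarrow\N^+,d(w)\Vdash A(\bar a).
\end{equation}
\end{lemma}
\begin{proof}
Interpret the new predicates at $w$ as they are interpreted at $d(w)$. This gives a model, since $d$ preserves $\leq$. We prove \eqref{E:transfer} by induction on $A$. The two models have the same domain, so only $\to$ and $\Box_i$ need attention.

Let $0\leq i\leq m$. If $w\mathrel{R_i}u$, then $d(w)\mathrel{R_i}d(u)$. Conversely, let $d(w)\mathrel{R_i}t$, where $t=g\,d(v)$. Then $(w,\bar a)\lhd_i(v,g^{-1}\bar a)$ in $\M$. By \eqref{succ} and Lemma \ref{L:truth}, there is a $u$ with $w\mathrel{R_i}u$ and $\tp(d(u),\bar a)=\tp(t,\bar a)$. By Lemma \ref{L:monotone}, applied in both directions, $d(u)$ and $t$ force the same $L^+$-sentences with parameters in $\bar a$.

Hence, when evaluating an implication or a boxed formula with parameters $\bar a$ at $d(w)$, it suffices to inspect the worlds $d(u)$ with $w\mathrel{R_i}u$, where $i=0$ for an implication. The induction hypothesis applies at these worlds.
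\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pos}]
Let $\Sigma$ be a strong implicit definition over $T$, and suppose that some $P\in L^+\setminus L$ has no explicit definition. Take $\M_1$ and $\M_2$ from Lemma \ref{L:types}. The sentence $\forall x_0\ldots\forall x_n\bigvee_{j<k}x_j=x_k$ is forced at a world iff the domain has at most $n$ elements, and otherwise its negation is forced. So \eqref{E:bad} implies that the two countable domains have the same size, and we may assume that they coincide.

The disjoint union of the two models over this common domain is a countable $\K$-model of $T\cup\Sigma$ in which \eqref{E:bad} holds. Let $\M^+$ be a countable regular elementary extension of it, let $\M$ be the $L$-reduct of $\M^+$, and construct $\N$ from $\M$.

By Lemmas \ref{L:truth} and \ref{L:frame}, $\N$ is a $\K$-model of $T$. It therefore has a solution $\N^+$. The image of $\N^+$ under any $g\in G$ is another solution over $\N$, so uniqueness makes $\N^+$ invariant. The model $\M'$ of Lemma \ref{L:transfer} is then a solution over $\M$, and a second appeal to uniqueness gives $\M'=\M^+$.

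By \eqref{E:bad} and \eqref{E:transfer}, the world $d(w_1)$ forces $P(\bar a_1)$ while $d(w_2)$ does not force $P(\bar a_2)$. But $\tp(d(w_1),\bar a_1)\subseteq\tp(d(w_2),\bar a_2)$ by Lemma \ref{L:truth}. This contradicts Lemma \ref{L:monotone}.
\end{proof}

\begin{corollary}\label{C:list}
Under the constant domain semantics, WBP holds for the class of all frames of each of the following logics:
\begin{enumerate}
\item the fifteen modal logics obtained from K by adding some of the axioms D, T, B, 4, 5, and in particular S4 and S5;
\item K4.3, S4.3 and the minimal tense logic;
\item intuitionistic logic, which gives CD, and its extension by $(p\to q)\vee(q\to p)$.
\end{enumerate}
\end{corollary}
\begin{proof}
All the frame conditions involved are universal first-order conditions, except for seriality. Seriality can be imposed by adding $\Diamond_1\top$ to the theory $T$.
\end{proof}

\section{The case of non-elementary subframe classes}\label{S:neg}

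For classical modal logic, Theorem \ref{T:pos} has a converse.

\begin{theorem}\label{T:neg}
A subframe class of classical frames has WBP iff it is elementary.
\end{theorem}

Let $\K$ be a subframe class of classical frames. A set of sentences is \emph{satisfiable} if it is forced at some world of a $\K$-model. We call $\K$ \emph{compact} if every countable, finitely satisfiable set of sentences is satisfiable. The first lemma uses a counting argument familiar from abstract model theory.

\begin{lemma}\label{L:compact}
If $\K$ has WBP, then $\K$ is compact.
\end{lemma}
\begin{proof}
Suppose that $\{A_n\mid n<\omega\}$ is finitely satisfiable but not satisfiable. Put $B_n:=A_0\wedge\ldots\wedge A_{n-1}\wedge\neg A_n$. Every world of every $\K$-model forces exactly one $B_n$, and the set $J$ of those $n$ for which $B_n$ is satisfiable is infinite. Let $p$ be a new symbol of arity $0$. For each $X\subseteq J$, the set
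$$
\Sigma_X:=\{B_n\to p\mid n\in X\}\cup\{B_n\to\neg p\mid n\notin X\}
$$
is a strong implicit definition over the empty theory. Different sets $X$ require different explicit definitions. But there are uncountably many such sets and only countably many formulas.
\end{proof}

The second lemma is a version of a result of Fine \cite{fine85}, extended beyond transitive frames by F.~Wolter \cite{wolter}. We include the argument in the form needed here.

\begin{lemma}\label{L:elementary}
If $\K$ is compact, then $\K$ is elementary.
\end{lemma}
\begin{proof}
It suffices to show that a classical frame is in $\K$ whenever all its finite subframes are. For then $\K$ is axiomatized, among classical frames, by forbidding the finite frames outside $\K$.

Suppose that some frame violates this. It refutes one of the formulas defining $\K$. Passing to a countable elementary substructure of the refuting model, and then to a generated submodel, we obtain a countable frame $H\notin\K$ with a root $r$, all of whose finite subframes are in $\K$. Take a propositional letter $q_u$ for each $u\in H$. Let $\Delta$ consist of $q_r$ and of all formulas obtained by prefixing a finite, possibly empty, string of boxes to one of the following, where $1\leq i\leq m$:
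\begin{align*}
&\neg(q_u\wedge q_v)&&\text{if }u\neq v;\\
&q_u\to\Diamond_iq_v&&\text{if }u\mathrel{R_i}v;\\
&q_u\to\neg\Diamond_iq_v&&\text{if not }u\mathrel{R_i}v.
\end{align*}
Each finite part of $\Delta$ holds at $r$ in the finite subframe on $r$ and the points mentioned in that part, with $q_u$ true just at $u$. So $\Delta$ holds at a world $w$ of some $\K$-model.

Consider the subframe of those worlds reachable from $w$ which force some $q_u$, and send each of them to the corresponding $u$. By the choice of $\Delta$, this is a well-defined p-morphism. Its image contains the root $r$, so it is onto. Hence $H\in\K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:neg}]
Combine Theorem \ref{T:pos} with Lemmas \ref{L:compact} and \ref{L:elementary}.
\end{proof}

The definitions $\Sigma_X$ are infinite. For the best-known non-elementary classes, namely the frames of GL, Grz, GL.3 and Grz.3, one sentence is enough. A related failure, that of the fixed point theorem in predicate provability logic, is due to F.~Montagna \cite{montagna}.

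\begin{proposition}\label{P:finite}
Let $m=1$, and let $\K$ be a class of transitive classical frames without infinite paths $w_0\mathrel{R_1}w_1\mathrel{R_1}\cdots$ of pairwise distinct worlds. Suppose that $\K$ contains all finite strict linear orders or all finite reflexive linear orders. Then WBP fails in $\K$, with $T=\emptyset$ and a single sentence as $\Sigma$.
\end{proposition}
\begin{proof}
Let $L=\{<,F\}$. Let $E$ be the conjunction of
$$
\forall x\Diamond Fx,\qquad\Box\forall x\forall y(Fx\wedge Fy\to x=y),\qquad\forall x\forall y(x<y\to\Box(Fx\to\Diamond Fy))
$$
and a sentence saying that $<$ is a linear order with endpoints in which each element but the last has an immediate successor. If $E$ held at a world and the domain were infinite, there would be a sequence $a_0<a_1<\cdots$ at that world. By transitivity, we would get a path of distinct worlds $w_j\Vdash Fa_j$. So $E$ can hold only when the domain is finite.

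Let $\Sigma$ say that, if $E$ holds, then $P$ is true of the first element and alternates along the order, and that otherwise $P$ is empty. This is a strong implicit definition.

Consider the model on the chain $\{0,\ldots,n\}$ with domain $\{1,\ldots,n\}$, in which $<$ is the usual order at all worlds and $Fj$ holds just at world $j$. Then $0\Vdash E$, so in the solution $0\Vdash P(n)$ iff $n$ is odd. These models are uniformly first-order definable in the orders $\langle\{0,\ldots,n\},<\rangle$. An explicit definition of $P$ would thus give a first-order sentence expressing the parity of a finite linear order, and it is well known that there is none.
\end{proof}

\section{Further developments and ramifications}\label{S:further}

Theorem \ref{T:pos} identifies the only way in which Beth's theorem can fail in our logics: the implicit definition must constrain the old predicates in a way that no sentences of the old vocabulary express.

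\begin{corollary}\label{C:creative}
Let $\K$ be an elementary subframe class, and suppose that $\Sigma$ has at most one solution over each $\K$-model for $L$. Let $T$ be the set of $L$-sentences that hold in all $\K$-models of $\Sigma$. Then all new predicates have explicit definitions iff every $\K$-model of $T$ has a solution.
\end{corollary}
\begin{proof}
One direction is Theorem \ref{T:pos}. For the other, substituting the explicit definitions into $\Sigma$ produces members of $T$. So these definitions give a solution over any $\K$-model of $T$.
\end{proof}

Although the proof of Lemma \ref{L:monotone} uses identity, the result does not depend on its presence in the language.

\begin{theorem}\label{T:identity}
If $T$ and $\Sigma$ do not contain identity, then the explicit definitions in Theorem \ref{T:pos} can be chosen without identity.
\end{theorem}
\begin{proof}
Given a model $\M$, let $\M^\omega$ have the same frame and the domain $D\times\omega$, with predicates pulled back along the projection $\pi$ to $D$. Formulas without identity are preserved and reflected by $\pi$.

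To each formula $A(x_1,\ldots,x_n)$ we assign a formula $A^\circ(x_1,\ldots,x_n)$ without identity. The translation sends $x_j=x_k$ to $\top$ if $j=k$ and to $\bot$ otherwise. It fixes the other atoms, commutes with connectives and boxes, and satisfies:
\begin{align*}
(\exists yA(\bar x,y))^\circ&:=\textstyle\bigvee_jA(\bar x,x_j)^\circ\vee\exists y\,A(\bar x,y)^\circ;\\
(\forall yA(\bar x,y))^\circ&:=\textstyle\bigwedge_jA(\bar x,x_j)^\circ\wedge\forall y\,A(\bar x,y)^\circ.
\end{align*}
The fibres of $\pi$ are infinite. So induction on the length of $A$ shows that, for tuples $\bar c$ of pairwise distinct elements, $\M^\omega,w\Vdash A(\bar c)$ iff $\M,w\Vdash A^\circ(\pi\bar c)$.

Let $\delta$ define $P$. If $\M$ is a $\K$-model of $T\cup\Sigma$, then so is $\M^\omega$, and every tuple of $\M$ lifts to a tuple of distinct elements. Hence $\delta^\circ$ defines $P$ as well.
\end{proof}

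Bi-intuitionistic predicate logic is obtained by taking $m=0$, admitting all partial orders as frames, and adding a connective $A-B$. This formula is forced at $w$ iff some $u\leq w$ forces $A$ but not $B$.

\begin{theorem}\label{T:bi}
Bi-intuitionistic predicate logic, with or without identity, has WBP.
\end{theorem}
\begin{proof}
Forcing is still persistent, first-order definable, and unaffected by disjoint unions. We repeat Section \ref{S:pos} for the larger language, adding to Definition \ref{D:regular} the condition
\begin{equation}\label{pred}\tag{pred}
(v,\bar b)\lhd_0(w,\bar a)\Rightarrow\exists u\leq w\;\big(\tp(u,\bar a)=\tp(v,\bar b)\big).
\end{equation}
It holds in saturated models: with $A$ and $B$ chosen as in the proof of \eqref{succ}, we have $v\Vdash(A-B)(\bar b)$, and hence $w\Vdash(A-B)(\bar a)$. Lemma \ref{L:frame} is now trivial, and two inductions acquire a new case.

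In Lemma \ref{L:truth}, if $t\subseteq s$ contains $B$ but not $C$, then $B-C\in t\subseteq s$. Conversely, if $B-C\in g\,d(w)$, then a witness $u\leq w$ in $\M$ gives the witness $g\,d(u)$ in $\N$.

In Lemma \ref{L:transfer}, if $t\subseteq d(w)$, then \eqref{pred} gives a $u\leq w$ with $\tp(d(u),\bar a)=\tp(t,\bar a)$. By Lemma \ref{L:monotone}, we may replace $t$ by $d(u)$.

The rest of the argument, including the proof of Theorem \ref{T:identity}, is unchanged.
\end{proof}

First-order G\"odel logic is usually presented by structures whose predicates take values in $[0,1]$. Here $\wedge,\vee,\forall,\exists$ are read as minimum, maximum, infimum and supremum, and $\bot$ as $0$. The value of $a\to b$ is $1$ if $a\leq b$, and $b$ otherwise. Identity, if present, is two-valued. A model of a theory gives each of its sentences the value $1$. Definition \ref{D:wbp} refers to the class of models, so this semantics needs a separate argument. We first weaken the hypothesis of Theorem \ref{T:pos}.

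\begin{lemma}\label{L:countable}
Let $\K$ be elementary and definable. If every countable rooted $\K$-model of $T$ has exactly one solution, then every $\K$-model of $T$ does.
\end{lemma}
\begin{proof}
In a countable model, the solutions over the point-generated submodels agree on their overlaps, by uniqueness. Their union is the unique solution over the whole model.

By the L\"owenheim--Skolem theorem, uniqueness extends to all $\K$-models of $T$. The classical Beth theorem now provides two-sorted first-order definitions of the new predicates. That the relations so defined are persistent and satisfy $\Sigma$ is expressed by a set of first-order sentences. These hold in all countable $\K$-models of $T$, and hence in all $\K$-models of $T$.
\end{proof}

In particular, for S5 it is enough to consider models with a universal accessibility relation. The next proof uses the known correspondence between countable chains and closed sets of truth values; see \cite{bp}.

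\begin{theorem}\label{T:goedel}
First-order G\"odel logic over $[0,1]$, with or without identity, has WBP.
\end{theorem}
\begin{proof}
Suppose that every $[0,1]$-valued model of $T$ has exactly one $[0,1]$-valued solution. Let $m=0$, and let $\K$ be the elementary subframe class defined by $(p\to q)\vee(q\to p)$. Its rooted members are chains.

Consider a Kripke model of $T$ on a countable chain $W$. Choose positive weights on $W$ with sum $1$, and let $e(U)$ be the total weight of an upward closed set $U$. The map $e$ embeds the chain of upward closed sets in $[0,1]$ and preserves all suprema and infima. Its range $V$ is therefore closed. For upward closed sets $U$ and $U'$, the Kripke implication $U\to U'$ equals $W$ if $U\subseteq U'$, and $U'$ otherwise. So $e$ gives a one-to-one correspondence between Kripke models on $W$ and $V$-valued structures, and it respects the values of all formulas.

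The structure corresponding to our model has a unique $[0,1]$-valued solution. This solution takes no value $r\notin V$. Otherwise, composing it with an order automorphism of $[0,1]$ which moves $r$ and fixes $V$ pointwise would give a second solution. Thus the Kripke model has exactly one solution. By Lemma \ref{L:countable} and Theorems \ref{T:pos} and \ref{T:identity}, each new predicate $P$ has an explicit definition $\delta$ in $\K$, which contains no identity if $T$ and $\Sigma$ contain none.

Suppose that $P(\bar a)$ and $\delta(\bar a)$ have different values in a $[0,1]$-valued model of $T\cup\Sigma$. By closing $\bar a$ under sequences approximating the relevant suprema and infima, we may assume that the domain is countable. The set $V_0$ of values of sentences with parameters is then countable. Let $W=(0,1)\setminus V_0$ carry the reverse of the usual order, and let $r\in W$ force an atom iff its value exceeds $r$.

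The same equivalence holds for all formulas, by induction. For $\forall$ we use $r\notin V_0$. For $\to$, the only case needing comment is that in which $A$ and $B$ have values $a>b$ and $b<r$. Then any $r'\in W$ with $b<r'<\min(a,r)$ witnesses $r\nVdash A\to B$.

We have obtained a $\K$-model of $T\cup\Sigma$ in which $P(\bar a)$ and $\delta(\bar a)$ differ at any world lying between their values. This is a contradiction.
\end{proof}

It remains to examine the other assumptions of Theorem \ref{T:pos}. Closure under subframes was used only in Lemma \ref{L:frame}, but it cannot simply be omitted.

\begin{theorem}\label{T:nonsub}
There is an elementary class of classical frames, defined by finitely many propositional formulas, which does not have WBP.
\end{theorem}
\begin{proof}
Let $m=4$, and write $R,S,U,V$ for $R_1,\ldots,R_4$. Let $\K$ consist of the classical frames (those validating $p\vee\neg p$) which satisfy the conditions on the left. Each is defined by the formula on its right.
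\begin{align*}
&R\text{ is symmetric}&&p\to\Box_R\Diamond_Rp\\
&R^3\subseteq R&&\Diamond_R\Diamond_R\Diamond_Rp\to\Diamond_Rp\\
&R\subseteq U\circ V&&\Diamond_Rp\to\Diamond_U\Diamond_Vp\\
&S\subseteq R\cup R^2&&\Diamond_Sp\to\Diamond_Rp\vee\Diamond_R\Diamond_Rp\\
&R\circ S\subseteq S&&\Diamond_R\Diamond_Sp\to\Diamond_Sp\\
&S^{-1}\circ S\subseteq R^2&&\Diamond_Sp\to\Box_S\Diamond_R\Diamond_Rp\\
&\mathrm{dom}(R)\subseteq\mathrm{dom}(S)&&\Diamond_R\top\to\Diamond_S\top
\end{align*}
Compositions are read from left to right. Let $L=\{F\}$ and $L^+=\{F,p\}$, and set:
\begin{align*}
T&:=\{\forall x(\Diamond_UFx\to Fx),\ \Box_U\exists x(Fx\wedge\Box_V\neg Fx)\};\\
\Sigma&:=\{\Box_Sp,\ p\to\Diamond_R\top,\ p\to\Box_R\neg p,\ \neg p\to\Box_Rp\}.
\end{align*}

\emph{Claim 1}. $\Sigma$ is a strong implicit definition over $T$ in $\K$.

If $w\mathrel{R}u$ in a $\K$-model of $T$, choose $v$ with $w\mathrel{U}v\mathrel{V}u$. Then $F_v\subseteq F_w$ and $F_v\not\subseteq F_u$, so $w\neq u$. Since $R^3\subseteq R$, the graph $R$ therefore has no closed walk of odd length, and it is bipartite.

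By the last four frame conditions, an $R$-isolated world has no $S$-successors and is not an $S$-successor. In every other connected component, all worlds have the same non-empty set of $S$-successors, and this set lies in one side of that component. Now $\Sigma$ holds iff $p$ is true exactly on these distinguished sides. This proves Claim 1.

\emph{Claim 2}. The letter $p$ has no explicit definition.

Let $D=\omega$, and choose $X_0,X_1\subseteq D$ which divide $D$ into four infinite cells. Let $\mathcal{X}_j$ be the family of sets differing finitely from $X_j$. The worlds of our model are the members of $\mathcal{X}_0\cup\mathcal{X}_1$ and the ordered pairs $(X,Y)$ of sets from different families. The relation $R$ joins any two sets from different families, and $S$ leads from every set to every member of $\mathcal{X}_0$. The relations $U$ and $V$ consist of the edges $X\mathrel{U}(X,Y)\mathrel{V}Y$. At both $X$ and $(X,Y)$, the extension of $F$ is $X$. This is a $\K$-model of $T$, and in its solution $p$ holds exactly on $\mathcal{X}_0$.

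Relate $(w,\bar a)$ to $(w',\bar b)$ if $\bar a$ and $\bar b$ satisfy the same equalities, $w$ and $w'$ are both sets or both pairs, and the two tuples have the same membership pattern in the corresponding sets. Related pairs agree on all $L$-formulas, by induction. Indeed, a new individual can be matched because all cells are infinite. A step along $R$, $S$ or $U$ can be matched because each family realizes every membership pattern on a finite set. A step along $V$ is matched by passing to the second coordinate.

Hence $X_0$ and $X_1$ force the same $L$-sentences, although they disagree on $p$. This proves Claim 2 and the theorem.
\end{proof}

Finally, consider Kripke's semantics for S5 with varying domains \cite{kripke}. Accessibility is universal, quantifiers at $w$ range over a non-empty set $D_w\subseteq D$, and predicates at $w$ may hold of any elements of $D$. Beth's theorem fails for both versions of quantified S5 \cite{fine79}, but the weak property tells them apart.

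\begin{proposition}\label{P:varying}
Quantified S5 with identity and varying domains does not have WBP.
\end{proposition}
\begin{proof}
Let $T=\{\Diamond\exists xQx,\ \forall x(Qx\to\Box\forall y(Qy\to x=y))\}$. In each model of $T$ there is exactly one $a$ such that $a\in D_w\cap Q_w$ for some $w$. The sentence $\forall x(Qx\to\Box(p\leftrightarrow Fx))$ therefore has exactly one solution, in which $p$ holds where $Fa$ does.

Take three worlds with $D_{w_0}=\{a,b\}$ and $D_{w_1}=D_{w_2}=\{b\}$. Let $Q$ hold only of $a$ at $w_0$, and $F$ only of $a$ at $w_1$. The truth of a boxed formula does not depend on the world. So, by induction, $w_1$ and $w_2$ agree on all $\{Q,F\}$-sentences with no parameter other than $b$. Yet $p$ holds at $w_1$ and fails at $w_2$.
\end{proof}

\section{Conclusion}\label{S:concl}

In quantified S5 with constant domains, in CD, and in the constant domain logic of any elementary subframe class, existence and uniqueness together imply explicit definability. The same is true in G\"odel logic and in bi-intuitionistic predicate logic. For subframe classes of classical modal frames the classification is complete: WBP, compactness and elementarity coincide.

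Two questions are left open. The first is to determine which elementary definable classes have WBP when they are not closed under subframes. Serial frames have it, the class of Theorem \ref{T:nonsub} does not, and we do not know the answer for the frames of S4.2. The second is whether the failure in Theorem \ref{T:neg} can always be witnessed by finite $T$ and $\Sigma$, as it is in Proposition \ref{P:finite}.

\end{document}
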